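\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\JJ}{\mathbb J}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
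\newcommand{\ol}{\overline}

\title[Spherical functions of quantum vertex operators]{Spherical functions of quantum vertex operators:\\ boundary $q$-KZB equations and the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $q$-Knizhnik-Zamolodchikov-Bernard (KZB) heat equation for the spherical functions of the split quantum symmetric pair of any symmetrizable Kac-Moody algebra, with arbitrary boundary modules. The equation can be solved in closed form. It shows that the universal spherical function is an ordered product of $q$-Mehler kernels in a quantum torus, with one factor for each nonnegative rational slope.

For semisimple Lie algebras we show that multipoint spherical functions of quantum vertex operators satisfy commuting boundary $q$-KZB and coordinate Macdonald-Ruijsenaars (MR) equations, as well as dual equations in the spectral parameter. The operators are given explicitly by dynamical $R$- and $K$-matrices. For split pairs this solves a problem posed by Stokman and Reshetikhin, and again by De Clercq, Reshetikhin and Stokman.
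\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra with Cartan subalgebra $\hh$. For semisimple $\g$, Etingof and Varchenko \cite{EV1} showed that weighted traces of quantum vertex operators solve the $q$-KZB equations, the MR equations and their duals. De Clercq, Reshetikhin and Stokman \cite{DRS} found graphical proofs of the dual equations and added the coordinate MR equations. The traces also satisfy a nonlinear integral identity, the $q$-KZB heat equation \cite{FV,EV2}, which contains Cherednik's Macdonald-Mehta identities \cite{Ch} of type $A$.

Traces are the spherical functions of the symmetric pair $(\g\oplus\g,\g)$. Stokman and Reshetikhin \cite{SR} constructed multipoint spherical functions for split real groups and derived boundary KZB equations for them. They asked for a quantum group version, in which they expected dynamical $K$-matrices to appear, and the question is raised again in the outlook of \cite{DRS}. We answer it here for split quantum symmetric pairs. Our main result goes beyond the difference equations: it is a heat equation for these spherical functions, valid in all Kac-Moody types.

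We first recall the closest earlier work. Letzter \cite{Le} identified quantum zonal spherical functions with Macdonald polynomials, and Meereboer and Schl\"osser \cite{MS} studied matrix-valued ones as orthogonal polynomials. For $\mathfrak{sl}_2$ one obtains Askey-Wilson functions \cite{St2}. Gaussian identities are known for scalar Macdonald-Koornwinder and Askey-Wilson functions \cite{Ch,CE,St1}. To our knowledge none was known for spherical functions of arbitrary type, except for traces. Boundary fusion operators were introduced in \cite{SR}, and the associated dynamical $K$-matrices appear in \cite[Chpt.~6]{dC} and, at $q=1$, in \cite{BK}. Boundary $q$-KZB equations attached to given dynamical $R$- and $K$-matrices were defined in \cite{St3}.

We now describe the results. Let $\cB\subset U_q(\g)$ be the split Letzter-Kolb coideal subalgebra. An ordinary spherical function is a matrix coefficient of a Verma module $M_\mu$ between two $\cB$-intertwiners, so it depends on two $\cB$-modules. It is essential for us to allow \emph{four} modules, two at each end. We place them at the corners of a square,
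\[
\begin{matrix}3&\text{---}&2\\ |&&|\\ 4&\text{---}&1\end{matrix}
\]
and use subscripts to indicate corners. Pairing two universal boundary vectors in $M_\mu$ gives a series
\[
F(\lambda,\mu)=q^{(\lambda,\mu)}\sum_{\beta\in Q^+}q^{-(\lambda,\beta)}F_\beta(\mu),\qquad F_\beta(\mu)\in\cB^{\otimes4},
\]
whose coefficients are rational in $y_i=q^{-(\mu,\alpha_i)}$ (Definition \ref{defF}). If the modules at corners $1$ and $4$ are trivial, this is the $q$-analogue of the formal elementary spherical function of \cite{SR}.

The sum has a limit $C_{23}$ at $y=0$ and a limit $\ol C_{14}$ at $y=\infty$. They are series in $x_i=q^{-(\lambda,\alpha_i)}$ involving only two corners each, and we call them the \emph{$q$-Mehler kernels}. The \emph{universal spherical function} is $G=G_{1234}=\ol C_{14}^{\,-1}F$.

\begin{theorem}[Heat equation]\label{thmA}
For every symmetrizable Kac-Moody algebra,
\begin{equation}\label{heatint}
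G_{1234}(\lambda,\mu)=q^{-\frac12(\lambda,\lambda)-\frac12(\mu,\mu)}\int G_{4231}(\lambda,\zeta)\,G_{1243}(\zeta,\mu)\,d\gamma(\zeta),
\end{equation}
where the integral is taken termwise by the rule $\int q^{(\zeta,\eta)}d\gamma(\zeta)=q^{(\eta,\eta)/2}$. If $\g$ and the four modules are finite dimensional, then the series converge deep in the negative Weyl chamber, and \eqref{heatint} is an absolutely convergent Gaussian integral.
\end{theorem}
This combines Theorem \ref{thmheat} and Corollary \ref{corint}. Iterating the equation determines $G$ from its limits. Regard $G$ as a series in the quantum torus with relations $y^\eta x^{\eta'}=q^{(\eta,\eta')}x^{\eta'}y^\eta$, and put $w_{m,n}^\eta=q^{mn(\eta,\eta)/2}x^{m\eta}y^{n\eta}$.

\begin{theorem}[Product formula]\label{thmB}
For every symmetrizable Kac-Moody algebra,
\[
G=\prod_{0\le n/m<\infty}^{\longrightarrow}\Gamma_{m,n}(w_{m,n}),\qquad
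\Gamma_{m,n}=\begin{cases}
\ol C_{14}^{\,-1}C_{23}& m\text{ odd},\ n\text{ even},\\
\ol C_{24}^{\,-1}C_{13}& m\text{ odd},\ n\text{ odd},\\
\ol C_{12}^{\,-1}C_{43}& m\text{ even},\ n\text{ odd}.
\end{cases}
\]
The product runs over coprime integers $m\ge1$, $n\ge0$, in order of increasing $n/m$.
\end{theorem}

Now let $\g$ be semisimple and let $S=(V_1,\dots,V_k)$ be a tuple of finite dimensional $U_q(\g)$-modules. Inserting a $k$-point quantum vertex operator between the boundary vectors, and normalizing, gives the \emph{$k$-point spherical function} $\FF_S(\lambda,\mu)$ of Definition \ref{defFS}. On $V_1[\nu_1]\otimes\dots\otimes V_k[\nu_k]$ put $\mu_i=\mu+\nu_1+\dots+\nu_i$ and
\begin{equation}\label{defD}
\DD_i(\mu)=q^{(\mu_{i-1},\mu_{i-1})-(\mu_i,\mu_i)}\quad(1\le i\le k),\qquad
\DD_{W,i}(\mu)=\chi_W(q^{-2\mu_i})\quad(0\le i\le k).
\end{equation}
Here $\chi_W$ is the character of a finite dimensional module $W$. In Definition \ref{defL} we build, from dynamical $R$- and $K$-matrices, difference operators $\LL_i,\LL_{W,i}$ in $\lambda$ and difference operators $\LL_i^\vee,\LL^\vee_{W,i}$ in $\mu$. The latter act from the right.

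\begin{theorem}[Boundary $q$-KZB and coordinate MR equations]\label{thmC}
The operators $\LL_i,\LL_{W,i}$ commute pairwise, and so do the operators $\LL^\vee_i,\LL^\vee_{W,i}$. Moreover
\begin{align*}
\LL_i\,\FF_S&=\FF_S\,\DD_i(\mu),&\LL_{W,i}\,\FF_S&=\FF_S\,\DD_{W,i}(\mu),\\
\FF_S\,\LL_i^\vee&=\DD_i(\lambda)\,\FF_S,&\FF_S\,\LL^\vee_{W,i}&=\DD_{W,i}(\lambda)\,\FF_S .
\end{align*}
\end{theorem}
This is proved in Subsection \ref{secmulti}. The functions $\FF_S$ also satisfy the heat equation.

All three theorems come from \emph{transport equations}, which describe how $G$ changes when a $U_q(\g)$-module is moved from one corner to a neighbouring one. The transport equation along a single edge determines $G$ up to a factor independent of $\mu$. We prove the heat equation by checking this one equation for its right hand side. The shape of Theorem \ref{thmB}, and the idea of viewing $G$ as a gauge transformation, were suggested by wall-crossing \cite{KS}, spectral networks \cite{GMN} and the quantum scattering diagram of the four-punctured sphere \cite{Bo}. We use no results from these three papers.

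\medskip\noindent{\bf Contents:}
Section \ref{secprel} fixes notation and states the results we quote. Section \ref{secbv} constructs boundary vectors, spherical functions and boundary fusion operators. Section \ref{sectr} proves the transport equations, and Section \ref{secheat} the heat equation and the product formula. Section \ref{secqkzb} treats the difference equations and convergence.

\medskip\noindent{\bf Discussion and outlook:}
We treat only split pairs, which is the setting of \cite{SR}. For other Satake diagrams the corners carry an action of a nontrivial Hopf subalgebra of $\cB$, and permutations of corners should be replaced by braidings. In infinite type our identities are identities of formal series. The affine case deserves an analytic study. For instance, for $\widehat{\mathfrak{sl}}_2$ the algebra $\cB$ is the $q$-Onsager algebra, and four one-dimensional modules give a scalar solution of \eqref{heatint} with eight free parameters.

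\medskip\noindent{\bf Conventions:}
The ground field is $\mathbb C$, and $0<q<1$ is transcendental. \emph{Generic} means outside a countable union of analytic hypersurfaces. Weight modules have countably many weights and finite dimensional weight spaces. We write $\Ad(a)(b)=aba^{-1}$.

\section{Split quantum symmetric pairs and quantum vertex operators}\label{secprel}
This section collects the algebraic prerequisites. We use symmetric generators for the quantum group, because they treat the two sides of a Verma module alike.

\subsection{The quantum group and its vertex operators}
We identify $\hh$ with $\hh^*$ by the invariant form. The simple roots $\alpha_i$ are linearly independent, $Q^+$ is their $\mathbb Z_{\ge0}$-span, and $(\rho,\alpha_i)=\frac12(\alpha_i,\alpha_i)\in\mathbb Z_{>0}$. The Hopf algebra $U=U_q(\g)$ has generators $e_i,f_i$ of weights $\pm\alpha_i$, subject to the $q$-Serre relations, and group-like generators $q^h$ $(h\in\hh)$. With $\kappa_i=q^{\alpha_i/2}$,
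\[
[e_i,f_j]=\delta_{ij}(\kappa_i^2-\kappa_i^{-2}),\qquad
\Delta(u)=u\otimes\kappa_i^{-1}+\kappa_i\otimes u\quad(u=e_i,f_i).
\]
Up to scalars, the generators of \cite{Lu} are $\mathsf E_i=\kappa_i^{1/2}e_i\kappa_i^{1/2}$ and $\mathsf F_i=\kappa_i^{-1/2}f_i\kappa_i^{-1/2}$. Note that $\Delta(\mathsf F_i)=\mathsf F_i\otimes\kappa_i^{-2}+1\otimes\mathsf F_i$. Let $U^-$ be the subalgebra generated by the $f_i$. We often use that $\Ad(\kappa_i^{1/2})$ and $\Ad(q^{\rho/2})$ agree on $e_i$ and $f_i$.

Let $t$ be the anti-involution with $t(e_i)=f_i$ and $t(q^h)=q^h$. Let $\omega$ be the involution with $\omega(e_i)=-f_i$ and $\omega(q^h)=q^{-h}$. Then $t$ preserves $\Delta$, $\omega$ reverses it, and the antipode $\mathsf S$ satisfies
\begin{equation}\label{antipode}
\mathsf S^{\mp1}\circ t=\Ad(q^{\pm\rho})\circ\omega .
\end{equation}
We write $V^\omega$ for the twist of a module $V$ by $\omega$. On any weight module, $\bg$ denotes the operator acting by $q^{-(\nu,\nu)/2}$ in weight $\nu$.

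Let $M_\mu$ be the Verma module of highest weight $\mu-\rho$, with highest weight vector $m_\mu$. Its Shapovalov form $\langle\cdot,\cdot\rangle$ is symmetric and $t$-contravariant, with $\langle m_\mu,m_\mu\rangle=1$. We take $\mu$ generic, so that $M_\mu$ is irreducible. Generic Verma modules separate the elements of $U$.

The symbol $\hot$ denotes the direct product over all weight components. Let $V$ be a weight module and $v\in V[\nu]$. For generic $\mu$ there are unique \emph{quantum vertex operators}, that is, $U$-linear maps
\[
\Phi^v_\mu:M_{\mu+\nu}\to M_\mu\hot V,\qquad \Psi^v_\mu:M_{\mu+\nu}\to V\hot M_\mu,
\]
whose highest-weight to highest-weight component is $v$, see \cite{EV1,ESV}. We normalize them by
\[
\widetilde\Phi^v_\mu=q^{(\rho,\nu)/2}q_V^{-\rho/2}\Phi_\mu^v,\qquad
\widetilde\Psi^v_\mu=q^{-(\rho,\nu)/2}q_V^{\rho/2}\Psi_\mu^v .
\]

\subsection{The coideal subalgebra and its $K$-matrices}\label{secK}
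Put $s_i=f_i-e_i$. The algebra $\cB\subset U$ is generated by the elements $B_i=\kappa_i^{-1/2}s_i\kappa_i^{-1/2}$. The algebra maps $\delta^-=\Delta$ and $\delta^+=(\id\otimes\omega)\Delta$ send $\cB$ to $\cB\otimes U$:
\[
\delta^\pm(B_i)=B_i\otimes\kappa_i^{\pm2}+1\otimes\kappa_i^{\pm1/2}s_i\kappa_i^{\pm1/2}.
\]
We quote two facts. They do not depend on the normalization of the $B_i$, which can be changed by Hopf algebra automorphisms rescaling $e_i$ and $f_i$.

\smallskip
(F1) If a set of monomials in the $\mathsf F_i$ is a basis of the algebra they generate, then the same monomials in the $B_i$ form a basis of $\cB$ \cite[\S6]{K1}. Hence every nonscalar element of $\cB$ has a nonzero component with weight in $-Q^+\setminus\{0\}$.

\smallskip
(F2) There is a series $\Theta^+=\sum_{\beta\in Q^+}\Theta_\beta$ with $\Theta_0=1$ such that
\[
\Delta(B_i)\,\Theta^+=\Theta^+\bigl(B_i\otimes\kappa_i^2+1\otimes\mathsf F_i-1\otimes\kappa_i\mathsf E_i\kappa_i\bigr).
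\]
The first tensor factor of $\Theta_\beta$ lies in $\cB$, and the second is a polynomial of weight $\beta$ in the $\mathsf E_j$. This is the quasi $R$-matrix of $\cB$, due to \cite{BW,K2}. See \cite{KY,AV} for Kac-Moody type.

\smallskip
The bracket in (F2) equals $\bg^{-1}\delta^+(B_i)\bg$, with $\bg$ acting in the second factor. Put $\Theta^-=(\id\otimes\omega)\Theta^+$ and $K^\pm=\bg(\Theta^\pm)^{-1}$. Then
\begin{equation}\label{Kint}
K^\pm\delta^\mp(b)=\delta^\pm(b)K^\pm\qquad(b\in\cB).
\end{equation}

\subsection{The quantum torus and its completions}
Let $x^\eta,y^\eta$ $(\eta\in\hh)$ be symbols that are multiplicative in $\eta$ and satisfy $y^\eta x^{\eta'}=q^{(\eta,\eta')}x^{\eta'}y^\eta$. Put $z^\eta=q^{(\eta,\eta)/2}x^\eta y^\eta$, and write $x_i=x^{\alpha_i}$, and so on. The pairs $(x,z)$ and $(z,y)$ satisfy the same relations as $(x,y)$.

If $f$ is a function of variables $w_i$, then $f(\mu)$ denotes its value at $w_i=q^{-(\mu,\alpha_i)}$. It is \emph{regular at $\infty$} if it is regular at the origin in the variables $w_i^{-1}$. On functions of $\lambda\in\hh$, let $x^\eta$ act as multiplication by $q^{-(\lambda,\eta)}$, and $y^\eta$ as the shift $\lambda\mapsto\lambda-\eta$. We identify a series $A=\sum_\beta x^\beta A_\beta(y)$ with
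\[
A(\lambda,\mu):=A\,q^{(\lambda,\mu)}=\sum_\beta q^{(\lambda,\mu-\beta)}A_\beta(\mu).
\]
Right multiplication by $x^\eta$ is then the shift $\mu\mapsto\mu-\eta$.

Fix a weight module $V$. Let $\bx,\by,\bz$ act on $V[\nu]$ by $x^\nu,y^\nu,z^\nu$. Then
\begin{equation}\label{xyz}
\bz=\bg^{-1}\bx\by=\bg\,\by\bx .
\end{equation}
Let $\mathbb K$ be the fraction field of the span of the $y^\eta$. Consider series $\sum_{\beta\in Q^+}x^\beta A_\beta$, where $A_\beta$ is a matrix with blocks in $\cB^{\otimes4}\otimes\mathrm{Hom}(V[\nu],V[\nu+\alpha])\otimes\mathbb K$. We call $\alpha$ the weight of the block.

Let $\cR^\pm$ consist of the series in which all blocks of weight $\alpha$ in $A_\beta$ vanish unless $\beta\pm\alpha\in Q^+$. These are algebras, since each block of a product is a finite sum, and $\bx\cR^+=\cR^-\bx$. All computations in Sections \ref{sectr} and \ref{secheat} take place in these algebras or in the bimodules $\bx\cR^+$ and $\cR^+\bx^{-1}$. A series is \emph{upper} (\emph{lower}) \emph{unipotent} if its weights lie in $Q^+$ (in $-Q^+$) and its weight zero part is $1$. It is then a unit of $\cR^+$ (of $\cR^-$).

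The four factors of $\cB^{\otimes4}$ are the \emph{corners}. We write $B_i^{(a)}$, $K_a^\pm$ and $\Theta_a^\pm$ for the copies at corner $a$. The series $A_{abcd}$ is obtained from $A=A_{1234}$ by moving the corners $1,2,3,4$ to $a,b,c,d$.

A series $A=\sum_{\beta\in Q^+} x^\beta A_\beta$ with $A_\beta\in\cB^{\otimes4}\otimes\mathbb C(y_i)$ is \emph{tame} if, at each corner, $A_\beta$ only involves monomials $B_{i_1}\cdots B_{i_n}$ with $\beta-\sum_j\alpha_{i_j}\in Q^+$. Let $A^{a\pm}$ be the result of applying $\delta^\pm$ at corner $a$, with $U$ acting on $V$. If $A$ is tame, then $A^{a\pm}\in\cR^+\cap\cR^-$, and \eqref{Kint} gives
\begin{equation}\label{nat}
K_a^\pm A^{a\mp}=A^{a\pm}K_a^\pm .
\end{equation}

\section{Boundary vectors and spherical functions}\label{secbv}
The main observation in this section is that the $K$-matrix, acting on the Verma module itself, exchanges the two modules at one end of a spherical function.

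\subsection{Boundary vectors}
\begin{definition}
Let $X$ be a $\cB^{\otimes2}$-module and $M$ a weight module. A boundary vector is an element of $X\hot M$ killed by all the operators
\[
\cD_i=B_i^{(1)}\kappa_i^{-1}+s_i+B_i^{(2)}\kappa_i,
\]
where $\kappa_i$ and $s_i$ act on $M$.
\end{definition}
On $\cB^{\otimes2}\hot M_\mu$ define
\[
H_a=q^{\frac12(\mu,\mu)-\frac12(\rho,\rho)}\,q^{-\rho/2}K_a^-q^{-\rho/2}\qquad(a=1,2).
\]
This operator is lower triangular. Its diagonal part acts in weight $\mu-\rho-\beta$ by the scalar $d_\beta=q^{\frac12(\mu,\mu)-\frac12(\mu-\beta,\mu-\beta)}$. For generic $\mu$ we have $d_\beta^2\ne1$ whenever $\beta\ne0$.

\begin{proposition}\label{propxi}
There is a unique boundary vector $\xi^\mu_{12}\in\cB^{\otimes2}\hot M_\mu$ with top component $1\otimes m_\mu$. For any $X$, every boundary vector in $X\hot M_\mu$ equals $\xi_{12}^\mu v$, where $v\otimes m_\mu$ is its top component. Moreover
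\begin{equation}\label{half}
H_2\,\xi^\mu_{12}=\xi^\mu_{21}.
\end{equation}
\end{proposition}
\begin{proof}
A nonzero component of maximal weight in a boundary vector is killed by all the $e_i$. Since $M_\mu$ is irreducible, a boundary vector is therefore determined by its top component.

Let $\cD_i'$ be $\cD_i$ with the two corners exchanged. Then
\[
q^{-\rho/2}\cD_iq^{\rho/2}=\kappa_i^{-1}\bigl(B_i^{(1)}+\delta^+(B_i)^{(2)}\bigr),\qquad
q^{\rho/2}\cD'_iq^{-\rho/2}=\kappa_i\bigl(B_i^{(1)}+\delta^-(B_i)^{(2)}\bigr).
\]
By \eqref{Kint} we get $\cD_i'H_2=\kappa_iH_2\kappa_i\cD_i$, and symmetrically $\cD_iH_1=\kappa_iH_1\kappa_i\cD_i'$.

The triangular operator $H_1H_2$ has diagonal entries $d_\beta^2$. So it has a unique fixed vector $\xi$ with top component $1\otimes m_\mu$. The vector $\cD_i\xi$ is fixed by $\kappa_iH_1\kappa_i^2H_2\kappa_i$, whose diagonal entries are
\[
d_\beta^2\,q^{2(\mu-\rho-\beta,\alpha_i)}=d^2_{\beta+\alpha_i}\ne1 .
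\]
Hence $\cD_i\xi=0$, which proves existence. Finally, $H_2\xi$ is killed by the $\cD_i'$ and has top component $1\otimes m_\mu$. This gives \eqref{half}.
\end{proof}

\subsection{The universal spherical function}
\begin{definition}\label{defF}
The series $F=\sum_{\beta\in Q^+}x^\beta F_\beta$ is defined by
\[
F(\lambda,\mu)=q^{(\lambda,\rho)}\bigl\langle\xi_{12}^\mu,\,q^\lambda\xi_{43}^\mu\bigr\rangle .
\]
\end{definition}

\begin{remark}
Put the trivial module at corners $1$ and $4$, and modules $X_2,X_3$ at the other two. A vector $\xi\in X_2\hot M_\mu$ is then a boundary vector exactly when $\phi_\ell=\langle\xi,q^{\rho/2}\,\cdot\,\rangle:M_\mu\to X_2$ is $\cB$-linear. The other end gives a $\cB$-linear map $\phi_r$ from the $t$-dual of $X_3$ to the completion of $M_\mu$. So $F$ specializes to $q^{(\lambda,\rho)}\phi_\ell\,q^{\lambda-\rho}\phi_r$, the $q$-analogue of the formal elementary spherical function of \cite{SR}.
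\end{remark}

\begin{lemma}\label{lemreg}
The series $F$ is tame. Each $F_\beta$ can be written as a noncommutative polynomial
\begin{enumerate}
\item[(a)] in $y_iB_i^{(1)},B_i^{(2)},B_i^{(3)},y_iB_i^{(4)}$, with coefficients rational in $y$ and regular at $0$;
\item[(b)] in $B_i^{(1)},y_i^{-1}B_i^{(2)},y_i^{-1}B_i^{(3)},B_i^{(4)}$, with coefficients rational in $y$ and regular at $\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $y^\eta=q^{-(\mu,\eta)}$. For $u\in U^-$ of weight $-\beta$ we have
\[
e_ium_\mu=(y_i^{-1}\partial_iu-y_i\ol\partial_iu)m_\mu .
\]
Here $\partial_i,\ol\partial_i$ are independent of $\mu$, and on each weight space they are nonzero multiples of Lusztig's two skew derivations. No nonzero element of positive degree is killed by all the $\partial_i$, or by all the $\ol\partial_i$ \cite[1.2.15, 33.1.5]{Lu}.

Let $\Sigma_\beta$ be the Gram matrix of the Shapovalov form for a basis of $U^-[-\beta]$. By induction, $y^{\beta}\Sigma_\beta$ is polynomial in the $y_i$ with invertible constant term. The same holds for $y^{-\beta}\Sigma_\beta$ in the variables $y_i^{-1}$.

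Put $p(u)=y^{\beta/2}\langle\xi_{12}^\mu,um_\mu\rangle$ and $c=q^{-(\rho+\beta,\alpha_i)/2}$. Pairing the equation $\cD_i\xi^\mu_{12}=0$ with $um_\mu$ gives
\begin{equation}\label{rec}
p(f_iu)=\bigl(c^{-1}y_iB_i^{(1)}+cB_i^{(2)}\bigr)p(u)+p(\partial_iu)-y_i^2p(\ol\partial_iu),\qquad p(1)=1 .
\end{equation}
Now $F_\beta$ is the contraction of $p_{12}\otimes p_{43}$ with $(y^\beta\Sigma_\beta)^{-1}$. This gives (a) and tameness. For (b), divide \eqref{rec} by $y^{\beta+\alpha_i}$, and use $y^{-\beta}p$ and $(y^{-\beta}\Sigma_\beta)^{-1}$ instead.
\end{proof}

\begin{definition}
The $q$-Mehler kernels are $C_{23}(x)=F|_{y=0}$ and $\ol C_{14}(x)=F|_{y=\infty}$. The universal spherical function is $G=\ol C_{14}(x)^{-1}F$.
\end{definition}
By Lemma \ref{lemreg}, each kernel involves only the indicated corners. Since the Shapovalov form is symmetric,
\begin{equation}\label{LR}
C_{ab}=C_{ba},\qquad\ol C_{ab}=\ol C_{ba},\qquad G_{4321}=G_{1234}.
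\end{equation}
The series $G$ is tame, is regular at $y=0$, and has property (b). It equals $1$ at $x=0$ and at $y=\infty$. With $q_i=q^{(\rho,\alpha_i)}$, its first terms are
\[
G=1+\sum_ix_i\,\frac{B_i^{(2)}B_i^{(3)}+B_i^{(1)}B_i^{(4)}+q_iy_i\bigl(B_i^{(1)}B_i^{(3)}+B_i^{(2)}B_i^{(4)}\bigr)}{1-q_i^2y_i^2}+\cdots .
\]
For $\mathfrak{sl}_2$, \eqref{rec} is a rescaled Al-Salam-Chihara recurrence. At $y=0$ it becomes the continuous $q$-Hermite recurrence, which explains the name of the kernels.

\subsection{Boundary fusion operators}
Let $V$ be a weight module, let $w$ be one of $x,y,z$, and let $a\ne b$ be corners.
\begin{definition}
The boundary fusion operators $N^+_{ab}(w)$ and $N^-_{ab}(w)$ are the upper and lower unipotent solutions of
\begin{equation}\label{ABRR}
\bw^{\mp1}K_a^\pm N^\pm_{ab}(w)=N^\pm_{ba}(w)\,\bw^{\mp1}\bg ,
\end{equation}
imposed for both orderings of $a$ and $b$.
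\end{definition}
This is a boundary form of the Arnaudon-Buffenoir-Ragoucy-Roche equation \cite{ABRR}; see \cite{BK} for a version at $q=1$. It can be rewritten as
\begin{equation}\label{ABRR2}
N^\pm_{ab}=\Theta_a^\pm\Ad(\bw^{\pm1}\bg^{-1})(N^\pm_{ba}).
\end{equation}
For blocks of weight $\pm\beta\neq0$ it reads $n_{ab}=cw^\beta n_{ba}+\cdots$. Here $c$ is a nonzero constant, and the omitted terms involve blocks of smaller height. So the solution exists, is unique, and has blocks rational in $w$ and regular at $0$. When $w$ is $x$ or $z$ we use the Taylor expansions at $0$.

Writing the equation instead as $N^\pm_{ba}=\Ad(\bw^{\mp1}\bg)\bigl((\Theta_a^\pm)^{-1}N^\pm_{ab}\bigr)$ shows that the blocks are regular at $\infty$, and that $N^\pm_{ab}=1$ there. Note also that $N^+$ for $V$ is $N^-$ for $V^\omega$.

\begin{lemma}\label{lemfusion}
For $v\in V[\nu]$ and generic $\mu$,
\[
\widetilde\Phi^v_\mu\,\xi_{12}^{\mu+\nu}=(\xi_{12}^\mu)^{2+}N^-_{21}(\mu)v,\qquad
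\widetilde\Psi^v_\mu\,\xi_{12}^{\mu+\nu}=(\xi_{12}^\mu)^{1-}K_1^-N^-_{12}(\mu)\bg^{-1}v .
\]
\end{lemma}
\begin{proof}
Write $M=M_\mu$ and suppress the index $i$. The formula for $\Delta(s_i)$ gives
\[
(\cD_M)^{2+}=\kappa_V\,q_V^{-\rho/2}\,\cD_{M\otimes V}\,q_V^{\rho/2},\qquad
(\cD_M)^{1-}=\kappa_V^{-1}q_V^{\rho/2}\,\cD_{V\otimes M}\,q_V^{-\rho/2}.
\]
So both left hand sides are boundary vectors in $X\hot M_\mu$, where $X=\cB^{\otimes2}\hot V$ carries the indicated coaction. By Proposition \ref{propxi} it suffices to compute their top components.

Let $\pi,\pi':M_{\mu+\nu}\to V$ be the $m_\mu$-components of $\widetilde\Phi^v_\mu$ and $\widetilde\Psi^v_\mu$. For $u\in U^-[-\beta]$, the formula for $\Delta(f_i)$ gives
\begin{equation}\label{pi}
\pi(um_{\mu+\nu})=q^{(\mu,\beta)/2}uv,\qquad\pi'(um_{\mu+\nu})=q^{-(\mu,\beta)/2}uv .
\end{equation}
Thus $A_{21}v:=\pi\xi_{12}^{\mu+\nu}$ defines a lower unipotent operator $A_{21}$.

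The map $\pi q^{\rho/2}$ is a scalar multiple of the $m_\mu$-component of $\Phi^v_\mu$. It therefore commutes with the $\mathsf F_i$, and hence with $\Theta^-$. On $M_{\mu+\nu}$ we have $H_2=q^{\rho/2}d\,(\Theta_2^-)^{-1}q^{-\rho/2}$, where $d$ is the diagonal part of $H_2$. On the weight space that $\pi$ maps to $V[\nu']$, the operator $d$ acts by $q^{\frac12(\mu+\nu,\mu+\nu)-\frac12(\mu+\nu',\mu+\nu')}$. With $\by=q_V^{-\mu}$ we obtain
\[
\pi H_2=q^{(\mu,\nu)+(\nu,\nu)/2}\,\by K_2^-\pi .
\]
Applying this to $\xi_{12}^{\mu+\nu}$ and using \eqref{half} gives $A_{12}\by\bg=\by K_2^-A_{21}$. The same holds with the corners exchanged. Hence $A_{21}=N^-_{21}(\mu)$.

By \eqref{pi}, the second top component is $\by^{-1}N^-_{21}(\mu)\by v$. By \eqref{ABRR} it equals $K_1^-N_{12}^-(\mu)\bg^{-1}v$.
\end{proof}

\section{The transport equations}\label{sectr}
In this section we move an arbitrary weight module $V$ along the edges of the square. Horizontal transport comes directly from vertex operators. Vertical transport is then forced by consistency around the square.

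\subsection{Horizontal transport}
\begin{proposition}\label{prophor}
We have
\begin{align}
\bx\,G^{3-}N^+_{34}(y)&=G^{2+}N^-_{21}(y)\,\bx,\label{top}\\
\bx\,G^{4-}N^+_{43}(y)&=G^{1+}N^-_{12}(y)\,\bx.\label{bottom}
\end{align}
\end{proposition}
\begin{proof}
Let $v\in V[\nu]$ and $\Phi=\Phi^v_\mu$. Define $\Phi^\dagger:M_\mu\to M_{\mu+\nu}\hot V$ by $\langle\Phi m',m\rangle=\langle m',\Phi^\dagger m\rangle$. Transposing the identity $(u\otimes1)\Phi=\sum(1\otimes\mathsf S^{-1}u_{(2)})\Phi u_{(1)}$ gives
\[
\Phi^\dagger u=\sum\bigl(u_{(1)}\otimes\mathsf S^{-1}t(u_{(2)})\bigr)\Phi^\dagger .
\]
By \eqref{antipode}, $q_V^{-\rho}\Phi^\dagger$ is an intertwiner into $M_{\mu+\nu}\hot V^\omega$. Hence $(\widetilde\Phi^v_\mu)^\dagger$ is the normalized vertex operator $\widetilde\Phi^v_{\mu+\nu}$ for the module $V^\omega$, in which $v$ has weight $-\nu$.

By weights, $\Phi^\dagger q^\lambda=q_M^\lambda q_V^{-\lambda}\Phi^\dagger$. Therefore
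\[
\bigl\langle\widetilde\Phi^v_\mu\xi_{12}^{\mu+\nu},q^\lambda\xi_{43}^\mu\bigr\rangle
=q_V^{-\lambda}\bigl\langle\xi_{12}^{\mu+\nu},q^\lambda(\widetilde\Phi^v_\mu)^\dagger\xi_{43}^\mu\bigr\rangle .
\]
Lemma \ref{lemfusion}, applied to $V$ and to $V^\omega$, turns this into
\[
F^{2+}(\lambda,\mu)N^-_{21}(\mu)v=q_V^{-\lambda}F^{3-}(\lambda,\mu+\nu)N^+_{34}(\mu+\nu)v .
\]
Since $\bx\,(q^{(\lambda,\mu+\nu)}v)=q^{(\lambda,\mu)}v$, this is \eqref{top} for $F$. Multiplying on the left by $\ol C_{14}(x)^{-1}$ gives \eqref{top} for $G$.

The same argument applies to $\widetilde\Psi^v_\mu$, with the other sign in \eqref{antipode}. It gives
\[
\bx\,F^{4+}K_4^+N^+_{43}(y)=F^{1-}K_1^-N^-_{12}(y)\,\bx .
\]
Using \eqref{nat} and $F=\ol C_{14}G$, we rewrite this as
\[
\bx\,K_4^+\,\ol C_{14}^{\,4-}\,G^{4-}N^+_{43}(y)=K_1^-\,\ol C_{14}^{\,1+}\,G^{1+}N^-_{12}(y)\,\bx .
\]
At $y=\infty$ it becomes $\bx K_4^+\ol C_{14}^{\,4-}=K_1^-\ol C_{14}^{\,1+}\bx$. Substitute this on the left, and cancel the unit $K_1^-\ol C_{14}^{\,1+}$ of $\cR^-$. The result is \eqref{bottom}.
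\end{proof}

\subsection{Rigidity}
\begin{lemma}\label{lemrigid}
Let $A$ be a tame series, regular at $y=0$, which satisfies \eqref{top} in place of $G$. Then $AG^{-1}$ does not depend on $y$.
\end{lemma}
\begin{proof}
Expand $Z=AG^{-1}=\sum_{\beta,\gamma\in Q^+}Z_{\beta,\gamma}x^\beta y^\gamma$. We have $\bx Z^{3-}\bx^{-1}=Z^{2+}$ for every $V$. Taking components of weight $\alpha$ gives, in $\cB^{\otimes4}\otimes U$,
\begin{equation}\label{comp}
\bigl[Z_{\beta,\gamma}^{3-}\bigr]_\alpha\,q^{-\gamma}=\bigl[Z^{2+}_{\beta+\alpha,\gamma}\bigr]_\alpha .
\end{equation}
Coefficients with an index outside $Q^+$ are zero here.

Fix $\gamma$, and suppose that $\beta$ has minimal height with $Z_{\beta,\gamma}\ne0$. By \eqref{comp}, $Z^{3-}_{\beta,\gamma}$ has no components with weight in $-Q^+\setminus\{0\}$, and $Z^{2+}_{\beta,\gamma}$ has none with weight in $Q^+\setminus\{0\}$. The counit satisfies $(\epsilon\otimes\id)\delta^-(b)=b$ and $(\epsilon\otimes\id)\delta^+(b)=\omega(b)$. So (F1) shows that $Z_{\beta,\gamma}$ is scalar at corners $2$ and $3$.

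For $\alpha=0$, equation \eqref{comp} now reads $Z_{\beta,\gamma}\otimes(q^{-\gamma}-1)=0$. Hence $\gamma=0$.
\end{proof}

\begin{corollary}\label{corklein}
We have $G_{2143}=G_{1234}$.
\end{corollary}
\begin{proof}
By \eqref{bottom}, the series $G_{2143}$ satisfies \eqref{top}. So $G_{2143}G^{-1}$ is independent of $y$, and it equals $1$ at $y=\infty$.
\end{proof}

\subsection{Vertical transport}
Put
\begin{equation}\label{defJ}
J^\pm_{ab}=K_a^\pm N^\pm_{ab}(x)\bg^{-1}=\bx^{\pm1}N^\pm_{ba}(x)\bx^{\mp1},
\end{equation}
where the second equality is \eqref{ABRR}. These are unipotent units of $\cR^+\cap\cR^-$. Iterating \eqref{ABRR2} shows that the coefficient of each $x^\beta$ in $J^\pm_{ab}$ is given by an element of $\cB^{\otimes2}\otimes U$ independent of $V$.

\begin{proposition}\label{propver}
We have
\begin{equation}\label{vertical}
G^{2+}\,\by\,K_1^-=K_2^+N^+_{23}(x)\,\by\,N^-_{14}(x)^{-1}\,G^{1+}.
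\end{equation}
\end{proposition}
\begin{proof}
Define $T$ and $\cE$ in $\cR^+\cap\cR^-$ by
\[
T=G^{2+}\by\,(G^{1-})^{-1}=J^+_{23}\,\by\,\cE\,(J^-_{14})^{-1}.
\]
By \eqref{nat} and \eqref{defJ}, the claim is that $\cE=1$. We have
\begin{equation}\label{defE}
\cE=\Ad(\by^{-1})(J^+_{23})^{-1}\cdot\Ad(\by^{-1})(G^{2+})\cdot(G^{1-})^{-1}\cdot J^-_{14}.
\end{equation}
For $u\in U$ of weight $\alpha$ we have $\Ad(\by^{-1})(x^\beta u)=x^\beta y^{-\alpha}q^{-\beta}u$. So the coefficients of $\cE$ are given by elements of $\cB^{\otimes4}\otimes U\otimes\mathbb C(y_i)$ independent of $V$. We may therefore assume that $V$ is a generic Verma module.

\emph{Step 1: consistency around the square.} Let $T',\cE'$ be the images of $T,\cE$ under the permutation $(14)(23)$ of the corners. By \eqref{LR}, $T'=G^{3+}\by(G^{4-})^{-1}$. Put
\[
P_{23}=N^-_{21}(y)\,\bx\,N^+_{34}(y)^{-1},\qquad P_{14}=N^-_{12}(y)\,\bx\,N^+_{43}(y)^{-1}.
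\]
Proposition \ref{prophor} says that $G^{2+}P_{23}=\bx G^{3-}$ and $G^{1+}P_{14}=\bx G^{4-}$. By \eqref{ABRR} and \eqref{xyz},
\[
\by K_1^-P_{14}=N^-_{21}(y)\,\bz\,N^+_{43}(y)^{-1}=P_{23}(K_3^+)^{-1}\by .
\]
Multiply by $G^{2+}$ on the left and by $(G^{4-})^{-1}$ on the right. Using \eqref{nat} we find
\[
TK_1^-\bx=\bx(K_3^+)^{-1}T'.
\]
By \eqref{defJ},
\[
(J^-_{14})^{-1}K_1^-\bx=\bg\bx(J^-_{41})^{-1},\qquad \bx(K_3^+)^{-1}J^+_{32}=J^+_{23}\,\bx\bg^{-1}.
\]
Hence $\by\cE\bg\bx=\bx\bg^{-1}\by\cE'$. By \eqref{xyz} this says $\cE=\Ad(\bg\bx)\cE'$. Permuting the corners gives $\cE'=\Ad(\bg\bx)\cE$, and so
\[
\cE=\Ad(\bg\bx)^2\cE .
\]

\emph{Step 2: $\cE$ has weight zero and is independent of $y$.} On blocks of weight $\alpha$, the map $\Ad(\bg\bx)^2$ translates the exponents of $x$ by $2\alpha$. A nonempty subset of $Q^+$ is not equal to a nontrivial translate of itself. So $\cE$ has weight zero.

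On $V[\nu]$, the coefficients of $\cE$ are then rational functions invariant under $y_i\mapsto q^{-2(\nu,\alpha_i)}y_i$. For generic $\nu$ this translation generates a Zariski dense subgroup of the torus. So the coefficients are constant.

\emph{Step 3: the value at $y=\infty$.} The first and third factors in \eqref{defE} are regular at $y=\infty$, with value $1$. The fourth is lower unipotent and independent of $y$. For the second we use that $G$ has property (b) of Lemma \ref{lemreg}, together with
\[
\Ad(\by^{-1})\bigl(y_i^{-1}\delta^+(B_i)\bigr)=y_i^{-1}B_i\otimes\kappa_i^2+1\otimes\kappa_i^{1/2}(f_i-y_i^{-2}e_i)\kappa_i^{1/2}.
\]
This expression is regular at $\infty$, and its value there has weight $-\alpha_i$. So monomials containing some $y_i^{-1}B_i^{(2)}$ contribute only strictly negative weights at $\infty$. The other monomials contribute $G|_{y=\infty}=1$.

Thus $\cE|_{y=\infty}$ is lower unipotent. By Step 2, $\cE=1$.
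\end{proof}

\section{The heat equation and the product formula}\label{secheat}
We now expand $G$ at $y=0$, and regard it as an element $G(x,y)$ of the completed quantum torus over $\cB^{\otimes4}$. In it we may replace $(x,y)$ by $(x,z)$ or by $(z,y)$.

\subsection{The heat equation}
\begin{theorem}\label{thmheat}
We have
\begin{equation}\label{heat}
G_{1234}(x,y)=G_{4231}(x,z)\,G_{1243}(z,y).
\end{equation}
This identity is equivalent to \eqref{heatint}, with the integral taken termwise.
\end{theorem}
\begin{proof}
Put $A=G_{4231}(x,z)$ and $A'=G_{2134}(z,y)$. By Corollary \ref{corklein}, $A'=G_{1243}(z,y)$. Both series are tame and regular at $y=0$. After substituting variables and permuting corners, \eqref{top} and \eqref{vertical} become
\begin{align}
\bx\,A^{3-}N^+_{31}(z)&=A^{2+}N^-_{24}(z)\,\bx,\label{h1}\\
\bz\,(A')^{3-}N^+_{34}(y)&=(A')^{1+}N^-_{12}(y)\,\bz,\label{h2}\\
(A')^{1+}\,\by K_2^-&=K_1^+N^+_{13}(z)\,\by\,N^-_{24}(z)^{-1}(A')^{2+}.\label{h3}
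\end{align}
By \eqref{ABRR} and \eqref{xyz},
\[
N^-_{12}(y)\,\bz=\by K_2^-N^-_{21}(y)\,\bx,\qquad
\bz^{-1}K_1^+N^+_{13}(z)\,\by=N^+_{31}(z)\,\bx^{-1}.
\]
Insert the first of these into \eqref{h2}, then use \eqref{h3} and the second. This gives
\[
(A')^{3-}N^+_{34}(y)=N^+_{31}(z)\,\bx^{-1}N^-_{24}(z)^{-1}\,(A')^{2+}N^-_{21}(y)\,\bx .
\]
Multiply on the left by $\bx A^{3-}$ and use \eqref{h1}. We obtain
\[
\bx\,(AA')^{3-}N^+_{34}(y)=(AA')^{2+}N^-_{21}(y)\,\bx .
\]
By Lemma \ref{lemrigid}, $AA'G^{-1}$ is independent of $y$. At $y=0$ we also have $z=0$. There $A'=1$ and $A=\ol C_{41}^{\,-1}C_{23}=G$. This proves \eqref{heat}.

For the last statement, take a term $x^\beta y^\gamma$ of $G_{4231}$ and a term $x^{\beta'}y^{\gamma'}$ of $G_{1243}$, and put $\sigma=\gamma+\beta'$. In \eqref{heat} they contribute
\[
x^\beta z^{\sigma}y^{\gamma'}=q^{(\sigma,\sigma)/2}x^{\beta+\sigma}y^{\sigma+\gamma'}.
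\]
In \eqref{heatint} their dependence on $\zeta$ is $q^{(\zeta,\lambda+\mu-\sigma)}$, and integration gives the same contribution.
\end{proof}

\subsection{The product formula}
\begin{proof}[Proof of Theorem \ref{thmB}]
For primitive $p\in\mathbb Z^2_{\ge0}$ put $\ell(p)=2,1,4$ according as $p\equiv(1,0),(1,1),(0,1)$ modulo $2$. Let $|p|$ be the sum of the coordinates of $p$.

If $\det(p,p')=1$, then $(w_p,w_{p'})$ satisfies the relations of $(x,y)$, and $q^{(\eta,\eta)/2}w_p^\eta w_{p'}^\eta=w^\eta_{p+p'}$. Define
\[
G[p,p']=G_{\ell(p+p'),\,\ell(p),\,3,\,\ell(p')}(w_p,w_{p'}).
\]
Then $G=G[(1,0),(0,1)]$. By Theorem \ref{thmheat} and Corollary \ref{corklein} we have $G_{abcd}(x,y)=G_{dbca}(x,z)G_{bacd}(z,y)$. Hence
\[
G[p,p']=G[p,p+p']\,G[p+p',p'].
\]

Apply this subdivision to every factor, $r$ times in succession. Each resulting pair satisfies $|p+p'|\ge r+2$. Since $G(0,y)=1$, every term of $G(x,y)-G(x,0)$ has positive degree in both $x$ and $y$. Therefore $G[p,p']\equiv\Gamma_p(w_p)$ modulo terms of total degree at least $r+2$.

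A primitive vector that has not yet occurred is a positive integer combination of one of these pairs. So its factor is $1$ to the same order. Letting $r\to\infty$ completes the proof.
\end{proof}

\section{The boundary $q$-KZB and coordinate MR equations}\label{secqkzb}
Moving a module down an edge of the square and back gives a difference equation in $\lambda$. Moving it across and back gives one in $\mu$. In this section $\g$ is semisimple, and spin modules are finite dimensional with integral weights.

\subsection{One-point functions and dynamical $K$-matrices}
For a spin module $V$, define the one-point function and the \emph{dynamical $K$-matrices} by
\[
\FF_V=N^-_{23}(x)^{-1}G^{2+}N^-_{21}(y),\qquad
\cK^\pm_{ab}(w)=N^\mp_{ab}(w)^{-1}K_a^\pm N^\pm_{ab}(w).
\]

\begin{proposition}\label{propone}
We have
\[
\cK^+_{23}(x)\,\by\,\cK^+_{14}(x)\,\by\;\FF_V=\FF_V\,(\by\bg)^2,\qquad
\FF_V\;\bx\,\cK^-_{34}(y)\,\bx\,\cK^-_{21}(y)=(\bx\bg)^2\,\FF_V .
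\]
\end{proposition}
\begin{proof}
Let $\FF_V'$ and $\FF_V''$ be the images of $\FF_V$ under $(12)(34)$ and $(14)(23)$. Both permutations fix $G$.

Multiply \eqref{vertical} by $N^-_{23}(x)^{-1}$ on the left and by $N^-_{12}(y)$ on the right. By \eqref{ABRR} this gives $\FF_V\,\by\bg=\cK^+_{23}(x)\,\by\,\FF'_V$. Combining it with its image under $(12)(34)$ proves the first equation.

Next, \eqref{ABRR} and \eqref{nat} give
\[
\bx\bg\,\FF_V=N^-_{32}(x)^{-1}\,\bx\,G^{2-}K_2^-N^-_{21}(y).
\]
By the image of \eqref{top} under $(14)(23)$, the right hand side equals $\FF_V''\,\bx\,\cK^-_{21}(y)$. Combining this identity with its image under $(14)(23)$ proves the second equation.
\end{proof}

\begin{remark}
The proof of the first equation takes place in $\cR^-$. So that equation holds for every symmetrizable Kac-Moody algebra and every weight module $V$.
\end{remark}

\subsection{Multipoint functions}\label{secmulti}
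We write $S$ both for a tuple $(V_1,\dots,V_k)$ and for its tensor product. Let $A^S$ denote $A^{2+}$ for the module $S$. If $S=(V,S')$, then $A^S=(A^V)^{S'}$, because $\omega$ reverses $\Delta$. Let $h$ denote the weight in $V$. For a corner $b\ne2$ define
\[
\JJ_{2b}^\emptyset=1,\qquad\JJ^{(V,S')}_{2b}(\mu)=N^-_{2b}(\mu)^{S'}\,\JJ^{S'}_{2b}(\mu+h).
\]

\begin{definition}\label{defFS}
The $k$-point spherical function is $\FF_S=\JJ_{23}^S(x)^{-1}\,G^S\,\JJ^S_{21}(y)$.
\end{definition}

To explain the name, let $v=v_1\otimes\dots\otimes v_k$ with $v_i\in V_i[\nu_i]$. Consider the $k$-point quantum vertex operator
\[
\Phi^v_\mu=\Phi^{v_1}_{\mu_0}\cdots\Phi^{v_k}_{\mu_{k-1}}:M_{\mu_k}\to M_\mu\otimes S,
\]
and define $\widetilde\Phi_\mu^v$ in the same way. Iterating Lemma \ref{lemfusion} gives
\begin{equation}\label{kfusion}
\widetilde\Phi^v_\mu\,\xi_{12}^{\mu_k}=(\xi^\mu_{12})^S\,\JJ^S_{21}(\mu)v .
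\end{equation}
Therefore
\[
\FF_S(\lambda,\mu)v=q^{(\lambda,\rho)}\,\JJ^S_{23}(\lambda)^{-1}\,\ol C_{14}(\lambda)^{-1}\bigl\langle\widetilde\Phi^v_\mu\,\xi_{12}^{\mu_k},\,q^\lambda\xi_{43}^\mu\bigr\rangle .
\]
The factors $\JJ_{23}^S$ and $\ol C_{14}$ play the roles of the fusion operator and the Weyl denominator in the normalized traces of \cite{EV1,DRS}.

For a $U$-linear map $A:S\to S^\circ$, define $\ol A(\mu)$ by $(\id\otimes A)\Phi^v_\mu=\Phi_\mu^{\ol A(\mu)v}$. Up to a shift of $\mu$, this is the dynamical twist of \cite[\S3]{DRS}. In particular it turns braidings into products of dynamical $R$-matrices. By \eqref{kfusion} we have $A\JJ^S_{2b}=\JJ_{2b}^{S^\circ}\ol A$. Since also $AG^S=G^{S^\circ}A$, we get
\begin{equation}\label{natF}
\ol A(x)\,\FF_S=\FF_{S^\circ}\,\ol A(y).
\end{equation}

We use the ribbon structure whose twist $\vartheta$ acts on $M_\mu$ by $q^{(\mu,\mu)-(\rho,\rho)}$. Let $c$ be its braiding, and let $\iota_W:\mathbb C\to W\otimes W^*$ and $\widetilde e_W:W\otimes W^*\to\mathbb C$ be its coevaluation and evaluation. Identity factors are omitted below.

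\begin{definition}\label{defL}
For $S=(V_1,S')$ put $S^\omega=(V_1^\omega,S')$ and
\begin{align*}
\LL_1^S&=\JJ^S_{23}(x)^{-1}(K_2^+)^{S'}\JJ_{23}^{S^\omega}(x)\;\by\;\cK^+_{14}(x)\;\by,\\
\LL_1^{\vee,S}&=\bx\;\cK^-_{34}(y)\;\bx\;\JJ_{21}^{S^\omega}(y)^{-1}(K_2^-)^{S'}\JJ^S_{21}(y),
\end{align*}
where $\bx,\by,K^\pm,\cK^\pm$ refer to $V_1$. With $Y=(V_1,\dots,V_{i-1})$, the boundary $q$-KZB operators and the coordinate MR operators are
\begin{align}
\LL_i^S&=\ol{c_{Y,V_i}^{-1}}\;\LL_1^{(V_i,Y,V_{i+1},\dots,V_k)}\;\ol{c_{V_i,Y}^{-1}},\label{Li}\\
\LL^S_{W,i}&=\ol{\widetilde e_W\vartheta_W}\;\LL_{i+1}^{(V_1,\dots,V_i,W,W^*,V_{i+1},\dots,V_k)}\;\ol{\iota_W},\label{LW}
\end{align}
where the dynamical twists are evaluated at $x$. The dual operators are given by the same two formulas, starting from $\LL_1^\vee$ and evaluating the twists at $y$.
\end{definition}
Each of these operators is a finite sum of shifts with rational coefficients. We drop the superscript $S$ when it is clear.

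\begin{lemma}\label{lemD}
The diagonal operators \eqref{defD} satisfy \eqref{Li} and \eqref{LW} in place of the $\LL$, with the twists evaluated at $\mu$.
\end{lemma}
\begin{proof}
Put $M=M_\mu$. By naturality of the twist, $\Phi_\mu^{\DD_i(\mu)v}$ is obtained by composing $\Phi^v_\mu$ with
\[
\vartheta_{M\otimes Y}\,\vartheta^{-1}_{M\otimes Y\otimes V_i}
=\vartheta_{V_i}^{-1}\bigl(c_{V_i,M\otimes Y}\,c_{M\otimes Y,V_i}\bigr)^{-1}
=c^{-1}_{Y,V_i}\bigl(\vartheta_M\vartheta^{-1}_{M\otimes V_i}\bigr)c^{-1}_{V_i,Y}.
\]
This is \eqref{Li}.

The middle expression also shows that the right hand side of \eqref{LW} acts by the partial quantum trace over $W$ of the inverse double braiding of $W$ with $M\otimes V_1\otimes\dots\otimes V_i$. By naturality we may evaluate this trace on $M_{\mu_i}$. There it is the scalar $\chi_W(q^{-2\mu_i})$, as one sees on the highest weight vector; compare \cite[\S5.1]{DRS}.
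\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $S=(V_1,S')$ we have
\[
\FF_S=\JJ_{23}^{S'}(\lambda+h)^{-1}\,(\FF_{V_1})^{S'}\,\JJ_{21}^{S'}(\mu+h).
\]
Apply the coaction $(\cdot)^{S'}$ to Proposition \ref{propone}. The operators $(\by\bg)^2=\DD_1(\mu)$ and $(\bx\bg)^2=\DD_1(\lambda)$ commute with the adjacent outer factors. Since $\cK^+_{14}$ commutes with $\JJ^{S'}_{23}(\lambda)$,
\[
\by\,\cK^+_{14}(x)\,\by\;\JJ_{23}^{S'}(\lambda+h)=\JJ_{23}^{S'}(\lambda-h)\;\by\,\cK^+_{14}(x)\,\by .
\]
Moreover $N^+_{23}(\lambda)^{S'}\JJ^{S'}_{23}(\lambda-h)=\JJ_{23}^{S^\omega}(\lambda)$. Hence $\LL_1\FF_S=\FF_S\DD_1(\mu)$. In the same way, the identity
\[
\JJ_{21}^{S'}(\mu+h)^{-1}\;\bx\,\cK^-_{34}(y)\,\bx=\bx\,\cK^-_{34}(y)\,\bx\;\JJ_{21}^{S'}(\mu-h)^{-1}
\]
gives $\FF_S\LL_1^\vee=\DD_1(\lambda)\FF_S$.

These two equations hold for all tuples $S$. The remaining equations follow from them by \eqref{natF} and Lemma \ref{lemD}. Finally, $\FF_S$ is an invertible series in $x$. So each family of operators is conjugate to a commuting family of diagonal operators.
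\end{proof}

The spherical functions exhaust the formal solutions of these equations.

\begin{corollary}
Fix $\cB$-modules at the four corners, and let $\mu$ be generic. Suppose that a series $f=\sum_{\beta\in Q^+}q^{(\lambda,\mu-\beta)}f_\beta$ satisfies $\LL_{W,0}f=\chi_W(q^{-2\mu})f$ for all $W$. Then $f=\FF_S(\lambda,\mu)v$ for a unique vector $v$.
\end{corollary}
\begin{proof}
The operator $\FF_S$ is bijective on such series. On the term of $\FF_S^{-1}f$ with exponent $\mu-\beta$, the operator $\DD_{W,0}(y)$ acts by $\chi_W(q^{-2(\mu-\beta)})$. For generic $\mu$, this equals $\chi_W(q^{-2\mu})$ for all $W$ only if $\beta=0$.
\end{proof}

\subsection{Convergence}
We now fix finite dimensional $\cB$-modules at the four corners.

\begin{proposition}\label{propconv}
There is an $R\ge1$ such that $G(x,y)$ converges absolutely for $|x_i|<R^{-1}$ and $|y_i|<1$.
\end{proposition}
\begin{proof}
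Put $\Gamma(x)=G(x,0)$. Take $k=0$, and let $W$ be irreducible with lowest weight $-\rho$. Then
\[
\LL_{W,0}=G\Bigl(\sum_\nu\dim W[\nu]\,y^{2\nu}\Bigr)G^{-1}.
\]
Let $r(x)$ be the coefficient of $y^{-2\rho}$ on the left. It is a rational function. Comparing with the right hand side gives $r(x)=\Gamma(x)\Gamma(\tau^{-1}x)^{-1}$, where $(\tau x)_i=q^{(\alpha_i,\alpha_i)}x_i$. In particular $r(0)=1$.

This equation has a unique formal solution with $\Gamma(0)=1$. So $\Gamma$ equals the product $r(\tau x)^{-1}r(\tau^2x)^{-1}\cdots$, which converges near $0$. The same applies after any permutation of the corners. Choose $R\ge1$ such that, in all these series, the coefficient of $x^\beta$ has norm at most $R^{\mathrm{ht}\,\beta}$.

Now expand the product in Theorem \ref{thmB}. Let $\sigma_j=n_j/m_j$ be increasing slopes. Moving all $x$ to the left in $\prod_jw_{m_j,n_j}^{\beta_j}$ produces a factor $q^e$, where
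\[
e=\tfrac12\sum_{j,l}\min(\sigma_j,\sigma_l)\,(m_j\beta_j,m_l\beta_l).
\]
The kernel $\min$ and the form on the root lattice are positive semidefinite. So $e\ge0$, and $q^e\le1$. Hence $G$ is majorized by
\[
\prod_{m\ge1,\,n\ge0}\ \prod_i\bigl(1-R|x_i|^m|y_i|^n\bigr)^{-1},
\]
which converges in the stated region.
\end{proof}

Write $\FF_S^{a2cd}=\JJ^S_{2c}(x)^{-1}G^S_{a2cd}\,\JJ^S_{2a}(y)$. Let $d\gamma$ be the multiple of $q^{-(\zeta,\zeta)/2}d\zeta$ on $\zeta_0+i\hh_{\mathbb R}$ with total mass one.

\begin{corollary}\label{corint}
If the real parts of $\lambda$, $\mu$ and $\zeta_0$ lie deep in the negative Weyl chamber, then
\[
\FF_S^{1234}(\lambda,\mu)=q^{-\frac12(\lambda,\lambda)-\frac12(\mu,\mu)}\int_{\zeta_0+i\hh_{\mathbb R}}\FF_S^{4231}(\lambda,\zeta)\,\FF_S^{1243}(\zeta,\mu)\,d\gamma(\zeta),
\]
and the integral converges absolutely.
\end{corollary}
\begin{proof}
The inner factors $\JJ^S_{24}(\zeta)$ cancel, and the outer fusion operators agree on the two sides. What remains is \eqref{heatint}, with the module at corner $2$ tensored with $S$. By Proposition \ref{propconv}, the series in the integrand converge absolutely and uniformly on the contour. The Gaussian is integrable there, and $\int q^{(\zeta,\eta)}d\gamma=q^{(\eta,\eta)/2}$. So we may integrate termwise and apply Theorem \ref{thmheat}.
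\end{proof}

\end{document}
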